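\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Constant Ricci eigenvalues and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact K\"ahler manifolds whose Ricci tensor has constant non-negative eigenvalues, provided that there are at most three of these, or that all of them are simple. In complex dimensions up to four this covers all cases. We also characterize complete flag manifolds among Fano manifolds by the existence of a harmonic $(1,1)$-form with constant simple eigenvalues.
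\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A K\"ahler metric has constant Ricci eigenvalues if its Ricci tensor, viewed as a Hermitian endomorphism of the holomorphic tangent bundle, has the same spectrum at all points. This is the case for K\"ahler--Einstein metrics, for homogeneous metrics, and for their products. The Ricci form of such a metric is a harmonic form of constant length.

For compact manifolds with non-negative eigenvalues one would like to know whether there are any other examples. By the work of Hwang--Singer~\cite{HS} and Bielawski~\cite{Bi}, every example gives an explicit complete Ricci-flat metric on its canonical bundle, and Apostolov, Dr\u aghici and Moroianu~\cite{ADM} pointed out the interest of irreducible non-homogeneous ones. They proved that if there are only two eigenvalues, then the metric is locally a product of K\"ahler--Einstein metrics. Their proof rests on Sekigawa's integral formula~\cite{Se} from the work on the Goldberg conjecture. They also observed that with more than two eigenvalues there is no such splitting, because of the generalized flag manifolds. We are not aware of any classification result for three or more eigenvalues.

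In this paper we show that flag manifolds are the only new examples, both when there are three eigenvalues and when the number of eigenvalues is maximal. Throughout, dimensions and multiplicities are complex, and a flag manifold is a quotient $G/P$ of a complex semisimple group by a parabolic subgroup. It is allowed to be a point.

\begin{thm}\label{t:main}
Let $M$ be a compact K\"ahler manifold whose Ricci tensor has constant non-negative eigenvalues. Assume that one of the following holds:
\begin{enumerate}
\item there are at most three distinct eigenvalues, or
\item all eigenvalues are simple.
\end{enumerate}
Then the universal covering of $M$ is holomorphically isometric to a product of K\"ahler--Einstein manifolds and of a flag manifold with a homogeneous K\"ahler metric.
\end{thm}

There is no restriction on the dimension, and the flag factor is needed in both cases; see Subsection~\ref{ss:flag}. In dimension at most four one of the two assumptions always holds, and so the classification is complete:

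\begin{cor}\label{c:four}
A compact K\"ahler manifold of dimension at most four has constant non-negative Ricci eigenvalues if and only if its universal covering is a product of K\"ahler--Einstein manifolds of non-negative scalar curvature and of a flag manifold with a homogeneous K\"ahler metric.
\end{cor}

The first case of Theorem~\ref{t:main} is proved in Section~\ref{s:three}. The second case will be deduced in Section~\ref{s:simple} from a result that involves no curvature assumption on the metric:

\begin{thm}\label{t:fano}
For a Fano manifold $M$ of dimension $n$ the following are equivalent:
\begin{enumerate}
\item there are a K\"ahler metric on $M$ and a closed real $(1,1)$-form having $n$ distinct constant eigenvalues with respect to it,
\item $M$ is biholomorphic to a complete flag manifold $G/B$.
\end{enumerate}
\end{thm}

The proof uses the closed form to produce many $\PP^1$-fibrations of $M$, and then appeals to the characterization of $G/B$ by such fibrations due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski~\cite{OSWW,OSW}.

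Forms with constant eigenvalues also arise from metrics for which products of harmonic forms are harmonic; compare Kotschick~\cite{Ko}. Huybrechts~\cite{Hu} studied the weaker condition that the top powers of harmonic $(1,1)$-forms be harmonic, and Guo and Zheng~\cite{GZ} recently derived restrictions on cones and holomorphic maps from it. For this condition we obtain:

\begin{cor}\label{c:top}
Let $M$ be a Fano manifold of dimension $n$ for which the polynomial $a\mapsto a^n$ on $H^2(M;\R)$ has no repeated factor. Then $M$ admits a K\"ahler metric for which the $n$-th powers of all harmonic $(1,1)$-forms are harmonic if and only if it is a complete flag manifold.
\end{cor}

We do not settle the classification in all cases. The final section explains what is left open in dimensions five and higher.

\section{Preliminaries}\label{s:prelim}

All manifolds are connected. We write $T$ for the holomorphic tangent bundle, $\omega$ for the K\"ahler form and $\rho$ for the Ricci form, and we identify real $(1,1)$-forms with Hermitian forms on $T$.

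\subsection{Forms with constant eigenvalues}

Let $\alpha$ be a closed real $(1,1)$-form with constant eigenvalues $\kappa_1<\dots<\kappa_k$ with respect to $\omega$, and let $T=D_1\oplus\dots\oplus D_k$ be the orthogonal decomposition into eigenbundles. We use the same names for the underlying real subbundles of $TM$. Since $\alpha$ is closed and has constant trace, it is harmonic.

Each $D_i$ is the kernel of the closed form $\alpha-\kappa_i\omega$, which has constant rank. It is therefore tangent to a smooth foliation with complex leaves. In general it is not a holomorphic subbundle of $T$.

\subsection{Holomorphic kernels}

Let $\beta$ be a holomorphic section of a Hermitian holomorphic bundle over a K\"ahler manifold. If $e_a$ is a unitary frame of the tangent bundle, $K=\sum_a R(e_a,\bar e_a)$ is the mean curvature of the bundle, and $\Box=\sum_a\nabla_{a}\nabla_{\bar a}$, then the Bochner formula gives
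\begin{equation}\label{e:bochner}
\Box|\beta|^2\geq-\langle K\beta,\beta\rangle \ .
\end{equation}
The next lemma is a version of the Schwarz lemma for the twist of a Monge--Amp\`ere foliation. The method goes back to Bedford--Kalka~\cite{BK}, Bedford--Burns~\cite{BB} and Burns~\cite{Bu}.

\begin{lem}\label{l:hol}
Let $M$ be a compact K\"ahler manifold with $\Ric\geq 0$, and $\eta$ a closed semipositive $(1,1)$-form with constant eigenvalues. Then the kernel $D$ of $\eta$ is a holomorphic subbundle of $T$, and the Ricci tensor of each leaf is the restriction of $\Ric$.
\end{lem}
\begin{proof}
Let $L$ be a leaf, and give $N=T|_L/TL$ the Hermitian metric defined by $\eta$. The Bott connection on the complexified normal bundle $N\oplus\bar N$ is induced by the Lie bracket. It is flat, and it preserves $\eta$ because $\eta$ is closed. As the bracket of two $(1,0)$-fields has type $(1,0)$, this connection has the form $\nabla'+\beta+\bar\beta$, where $\nabla'$ is the Chern connection of $N$, and $\beta$ is the $(1,0)$-form on $L$ given by
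$$
\beta_X\colon\bar N\longrightarrow N \ , \qquad \beta_X\bar Y=[X,\bar Y]^{1,0} \mod D \ .
$$
Thus $\beta$ is a smooth tensor on $M$, and it vanishes if and only if $D$ is holomorphic.

By the invariance of $\eta$, each $\beta_X$ is a symmetric matrix in a unitary frame. Flatness says that $\beta$ is a holomorphic section of $T^*L\otimes S^2N$, and that the curvature of $N$ is $R'(X,\bar X)=-\beta_X\beta_X^*$. The metrics on the two sides of $\det T|_L=\det TL\otimes\det N$ differ by a constant factor, since the eigenvalues of $\eta$ are constant. Hence
$$
\Ric_L(X,\bar X)=\Ric(X,\bar X)+|\beta_X|^2\geq 0 \ .
$$
With $Q=\sum_a\beta_{e_a}\beta_{e_a}^*$, inequality~\eqref{e:bochner} on $L$ becomes $\Box|\beta|^2\geq 2\tr Q^2$. At a point where $|\beta|^2$ attains its maximum on $M$ this forces $Q=0$. Therefore $\beta$ vanishes identically.
\end{proof}

\subsection{Families of curves}\label{ss:curves}

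Let $\pi$ be a holomorphic submersion with one-dimensional fibers from a K\"ahler manifold, not necessarily compact, to a complex manifold. Let $D=\ker d\pi$, and let $\gamma$ be the curvature form of this Hermitian line bundle. Vectors in $D^\perp$ are called horizontal. Along a fiber, consider the horizontal lift $V$ of a fixed $(1,0)$-vector of the base, and let $\mu_V$ be its $\bar\partial$-derivative in the direction of the fiber. This is a tensor depending linearly on $V$. If $z$ is a coordinate on the fiber and $g=|\partial_z|^2$, then
\begin{equation}\label{e:curves}
\gamma(V,\bar V)=-\Box|V|^2-|\mu_V|^2 \ , \qquad \gamma(V,\partial_{\bar z})=g^{-1}\partial_z(g\mu_V) \ ,
\end{equation}
where $\Box=g^{-1}\partial_z\partial_{\bar z}$. These formulas are well known; compare Schumacher~\cite{Sch}.

To check them, we may assume that the base is a disc with coordinate $t$, and that $\omega=i\partial\bar\partial\phi$. Then $\gamma=-i\partial\bar\partial\log g$ and $V=\partial_t+v\partial_z$ with $v=-\phi_{t\bar z}/g$. Moreover
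$$
\mu_V=v_{\bar z} \ , \qquad |V|^2=\phi_{t\bar t}-g|v|^2 \ , \qquad g_t=-(gv)_z \ .
$$
After a linear change of $z$ we have $v=0$ at a given point, and there \eqref{e:curves} follows by differentiation.

\subsection{Flag manifolds}\label{ss:flag}

The compact simply connected homogeneous K\"ahler manifolds are the flag manifolds with metrics invariant under a compact form of $G$; see~\cite[Chapter~8]{Be} for this and for the following facts. The invariant closed $(1,1)$-forms on $G/P$ correspond to real weights orthogonal to the roots of the Levi factor of $P$. If $\omega$ corresponds to $\nu$ and $\alpha$ to $\lambda$, then the eigenvalues of $\alpha$ are the numbers $\langle\lambda,\delta\rangle/\langle\nu,\delta\rangle$, where $\delta$ runs over the positive roots outside the Levi factor. The weight corresponding to $\rho$ is a multiple of the sum of these roots.

On $G/B$ all positive roots occur, and no two of them are proportional. So for generic $\nu$ the Ricci eigenvalues are simple. On the manifold of two-step flags in $\C^{a+b+c}$ with quotients of dimensions $a$, $b$ and $c$, a generic invariant K\"ahler metric has exactly three Ricci eigenvalues, with multiplicities $ab$, $bc$ and $ac$.

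We shall need the following result of Occhetta, Sol\'a Conde and Wi\'sniewski~\cite[Theorem~A.1]{OSW}, which refines the main theorem of~\cite{OSWW}. A $\PP^1$-fibration means a holomorphic submersion all of whose fibers are $\PP^1$.

\begin{thm}\label{t:OSW}
Let $X$ be a smooth projective variety of Picard number $m$. If $X$ has $m$ linearly independent $K_X$-negative extremal rays whose contractions are $\PP^1$-fibrations, then $X$ is isomorphic to a complete flag manifold $G/B$.
\end{thm}

\section{Three eigenvalues}\label{s:three}

The first case of Theorem~\ref{t:main} is a consequence of the following result, which applies also to harmonic forms on K\"ahler--Einstein manifolds.

\begin{thm}\label{t:three}
Let $M$ be a compact K\"ahler manifold with $\Ric\geq 0$, and $\alpha$ a closed real $(1,1)$-form with constant eigenvalues $\kappa_1<\kappa_2<\kappa_3$. Assume that $D_1$ and $D_3$ are orthogonal for the Ricci tensor. Then the universal covering of $M$ is a K\"ahler product
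$$
M_0\times M_1\times M_2\times M_3 \ ,
$$
where $M_0$ is a homogeneous K\"ahler manifold, and $M_i$ is tangent to $D_i$ for $i=1,2,3$.
\end{thm}

We allow $D_2=0$, so that the case of two eigenvalues is included. Subtracting a multiple of $\omega$ from $\alpha$, we assume that $\kappa_1<\kappa_2=0<\kappa_3$. Lemma~\ref{l:hol}, applied to $\alpha-\kappa_1\omega$ and to $\kappa_3\omega-\alpha$, shows that $D_1$ and $D_3$ are holomorphic.

We begin with the structure equations. Choose a local unitary frame $e_A$ of $T$ consisting of eigenvectors, with eigenvalues $\kappa_A$ and dual coframe $\theta^A$. The ranges of indices are
$$
i,j \ \text{ for } D_1 \ , \qquad a,b,c \ \text{ for } D_2 \ , \qquad u,v \ \text{ for } D_3 \ , \qquad x,y,z \ \text{ for } D_1\oplus D_3 \ ,
$$
and capital letters are unrestricted. The Levi-Civita connection is $\nabla e_A=\sum\theta_A^Be_B$, and its curvature is
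$$
\Theta_A^B=d\theta_A^B-\sum_C\theta_A^C\wedge\theta_C^B=\sum_{C,E}R_{C\bar EA\bar B}\,\theta^C\wedge\bar\theta^E \ .
$$
Here $R_{C\bar EA\bar B}$ is symmetric in $C,A$ and in $E,B$, and $\Ric_{A\bar B}=\sum_C R_{C\bar CA\bar B}$. Let $\nabla^0$ be the connection obtained by discarding the forms $\theta_A^B$ with $\kappa_A\neq\kappa_B$. It preserves the metric and the three eigenbundles. Its covariant derivatives are denoted by commas.

Put
$$
S^B_{CA}=(\nabla_{e_C}\alpha)(e_A,\bar e_B)=(\kappa_A-\kappa_B)\,\theta_A^B(e_C) \ .
$$
This is symmetric in $C$ and $A$ because $\alpha$ is closed. So it vanishes if $\kappa_B$ equals $\kappa_A$ or $\kappa_C$. Since $D_1$ and $D_3$ are holomorphic, it also vanishes if $e_B$ lies in one of these bundles. Only the components $S^a_{xy}$ remain, and
\begin{equation}\label{e:conn}
\theta_x^a=\frac{1}{\kappa_x}\sum_yS^a_{xy}\,\theta^y \ , \qquad \theta_i^u=0 \ .
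\end{equation}
Differentiating, and using $d\theta^B=\sum\theta^A\wedge\theta_A^B$, we find
\begin{align}
\kappa_x\Theta_x^a&=\sum_y\nabla^0S^a_{xy}\wedge\theta^y-\sum_{y,z,b}\frac{1}{\kappa_y}S^a_{xy}\overline{S^b_{yz}}\ \theta^b\wedge\bar\theta^z \ , \label{e:curv1}\\
\kappa_1\kappa_3\Theta_i^u&=\sum_{a,y,z}S^a_{iy}\overline{S^a_{uz}}\ \theta^y\wedge\bar\theta^z \ . \label{e:curv2}
\end{align}
The $(2,0)$-part of~\eqref{e:curv1} must vanish, which gives
\begin{equation}\label{e:codazzi}
S^a_{xy,b}=0 \ , \qquad S^a_{xy,z}=S^a_{xz,y} \ .
\end{equation}
The $(1,1)$-part gives $\kappa_xR_{y\bar Ax\bar a}=-S^a_{xy,\bar A}$. Both $R$ and $S$ are symmetric in $x$ and $y$, and $\kappa_1\neq\kappa_3$, so
\begin{equation}\label{e:shol}
S^a_{iu,\bar A}=0 \ .
\end{equation}

We split $S$ into three families of matrices,
$$
p^a_{ij}=\frac{S^a_{ij}}{|\kappa_1|} \ , \qquad s^a_{iu}=\frac{S^a_{iu}}{\sqrt{|\kappa_1|\kappa_3}} \ , \qquad q^a_{uv}=\frac{S^a_{uv}}{\kappa_3} \ .
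$$
The matrices $p^a$ and $q^a$ are symmetric. The tensor $s$ is what one sees on a flag manifold, and our aim is to prove that $p$ and $q$ vanish. The first step separates them from $s$.

\begin{lem}\label{l:orth}
For all $a$ and $b$ the matrix products $p^a\overline{s^b}$ and $s^a\overline{q^b}$ vanish.
\end{lem}
\begin{proof}
By~\eqref{e:curv2} we have $R_{b\bar ai\bar u}=0$. The same component, written as $R_{b\bar ui\bar a}$, can be read off from~\eqref{e:curv1}. The result is
\begin{equation}\label{e:ps}
p^a\overline{s^b}=s^a\overline{q^b} \qquad\text{for all } a,b \ .
\end{equation}
Next, $\Ric_{i\bar u}=0$ by assumption, and so the trace of~\eqref{e:curv2} gives
$$
|\kappa_1|\sum_ap^a\overline{s^a}+\kappa_3\sum_as^a\overline{q^a}=0 \ .
$$
By~\eqref{e:ps} the two sums are equal, so both are zero. In particular $\sum_b\overline{s^b}q^b=0$. Using~\eqref{e:ps} once more, we get
$$
\sum_{a,b}|p^a\overline{s^b}|^2=\sum_{a,b}\tr\Big(p^a\overline{s^b}\,\big(s^a\overline{q^b}\big)^*\Big)=\sum_a\tr\Big(p^a\Big(\sum_b\overline{s^b}q^b\Big)(s^a)^*\Big)=0 \ . \qedhere
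$$
\end{proof}

Now consider a leaf $L$ of $D_2$. By~\eqref{e:conn} the connections $\nabla$ and $\nabla^0$ agree along $L$. So $L$ is totally geodesic, and the curvature of each $D_i|_L$ is the restriction of $R$. From~\eqref{e:curv1},
\begin{equation}\label{e:mixed}
R_{b\bar ai\bar j}=\big(s^a(s^b)^*-p^a\overline{p^b}\big)_{ij} \ , \qquad R_{b\bar au\bar v}=\big((s^a)^t\,\overline{s^b}-q^a\overline{q^b}\big)_{uv} \ .
\end{equation}
Thus the mean curvatures of $D_1$ and $D_3$ along $L$ are $K_1=K_1^+-P$ and $K_3=K_3^+-Q$, where
$$
K_1^+=\sum_as^a(s^a)^* \ , \quad P=\sum_ap^a\overline{p^a} \ , \quad K_3^+=\sum_a(s^a)^t\,\overline{s^a} \ , \quad Q=\sum_aq^a\overline{q^a}
$$
are all positive semidefinite.

\begin{lem}\label{l:leaf}
The leaves of $D_2$ have non-negative Ricci curvature.
\end{lem}
\begin{proof}
Let $r$ be the Ricci endomorphism of $L$. Regard $s$ as the linear map $D_1\otimes D_3\to D_2$ sending $e_i\otimes e_u$ to $\sum s^a_{iu}e_a$. By~\eqref{e:codazzi} and~\eqref{e:shol} it is parallel along $L$, so it intertwines the mean curvatures:
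$$
r\circ s=s\circ(K_1\otimes 1+1\otimes K_3) \ .
$$
By Lemma~\ref{l:orth}, the terms $P$ and $Q$ do not contribute to the right-hand side. Hence $r\circ s=s\circ K^+$ with $K^+\geq 0$. In particular the Hermitian endomorphism $r$ preserves the image of $s$ and its orthogonal complement.

If $X$ is an eigenvector of $r$ in the image of $s$, with eigenvalue $\lambda$, then $s^*X\neq 0$ and
$$
\lambda|s^*X|^2=\langle rss^*X,X\rangle=\langle K^+s^*X,s^*X\rangle\geq 0 \ .
$$
For any $X=\sum X^ae_a$, equation~\eqref{e:mixed} gives
$$
\langle rX,X\rangle=\Ric(X,\bar X)+\Big|\sum\bar X^ap^a\Big|^2+\Big|\sum\bar X^aq^a\Big|^2-2\Big|\sum\bar X^as^a\Big|^2 \ .
$$
If $X$ is orthogonal to the image of $s$, then the last term vanishes. So $r\geq 0$ on both summands.
\end{proof}

\begin{lem}\label{l:par}
The tensors $p$ and $q$ vanish, and $\nabla^0s=0$.
\end{lem}
\begin{proof}
By~\eqref{e:codazzi}, the section $\sum\overline{p^a_{ij}}\,\theta^a\otimes e_i\otimes e_j$ of $T^*L\otimes S^2D_1$ is holomorphic along each leaf $L$ of $D_2$. We apply~\eqref{e:bochner} to it. The term coming from $T^*L$ is non-negative by Lemma~\ref{l:leaf}, and $\overline{p^c}K_1^+=0$ by Lemma~\ref{l:orth}. Therefore
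$$
\Box|p|^2\geq-2\sum_c\tr\big(\overline{p^c}K_1p^c\big)=2\tr P^2 \ .
$$
Evaluating at a maximum of $|p|^2$ on $M$, we conclude that $p=0$. In the same way $q=0$.

Now~\eqref{e:codazzi} gives $S^a_{iu,j}=S^a_{ij,u}=0$ and $S^a_{iu,v}=S^a_{uv,i}=0$. All the other derivatives of $s$ vanish by~\eqref{e:codazzi} and~\eqref{e:shol}.
\end{proof}

The resulting structure resembles the parallel torsion of the nearly K\"ahler manifolds studied by Nagy~\cite{Na}. We prove homogeneity directly.

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $N_1\subset D_1$ and $N_3\subset D_3$ be the kernels of the pairing $s$ in its two arguments, and let $N_2\subset D_2$ be the orthogonal complement of its image. These are $\nabla^0$-parallel subbundles by Lemma~\ref{l:par}, and by~\eqref{e:conn} the difference $\nabla-\nabla^0$ annihilates them. So they are $\nabla$-parallel. The de Rham decomposition gives a K\"ahler product $M_0\times M_1\times M_2\times M_3$, with $M_i$ tangent to $N_i$ for $i=1,2,3$. From now on we work on $M_0$, where all the $N_i$ are zero.

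The tensor $\nabla-\nabla^0$ is $\nabla^0$-parallel. Hence so is the difference between $R$ and the curvature $R^0$ of $\nabla^0$. By the symmetries of $R$, a component whose four indices do not all belong to the same eigenbundle is, up to conjugation, a coefficient of~\eqref{e:curv1} or~\eqref{e:curv2}. It is therefore a quadratic expression in $s$ with constant coefficients. So the only components of $\nabla^0_ZR^0=\nabla^0_ZR$ that can be non-zero have all four indices in one eigenbundle.

Let $X$ and $Y$ lie in one eigenbundle, and put $E=(\nabla^0_ZR^0)(X,\bar Y)$. This endomorphism preserves the three eigenbundles, and vanishes on two of them. It also annihilates the parallel tensor $s$, that is,
$$
E\,s(U\otimes W)=s(EU\otimes W)+s(U\otimes EW) \ .
$$
As $N_1$, $N_2$ and $N_3$ are zero, $E$ vanishes on the third eigenbundle as well. Thus $\nabla^0R=0$.

We have found a connection on the complete simply connected manifold $M_0$ for which the metric, the complex structure, $R$ and $\nabla-\nabla^0$ are all parallel. By the theorem of Ambrose--Singer~\cite{AS}, in the form given by Kiri\v cenko~\cite{Ki}, the holomorphic isometries of $M_0$ act transitively.
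\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in the first case]
If there is only one eigenvalue, there is nothing to prove. Otherwise apply Theorem~\ref{t:three} to $\alpha=\rho$. The factors $M_1$, $M_2$ and $M_3$ are K\"ahler--Einstein. By the Cheeger--Gromoll theorem~\cite{CG}, the homogeneous factor $M_0$ is the product of a flat $\C^m$ and of a compact simply connected K\"ahler manifold. The latter is again homogeneous, and so is a flag manifold.
\end{proof}

\section{Simple eigenvalues}\label{s:simple}

In this section we prove Theorem~\ref{t:fano} and its consequences. The main step is to show that reversing the complex structure on an extremal eigenline does not change the complex manifold. On $G/B$ this corresponds to the action of a simple reflection. The first part of the next proposition is close to~\cite[Theorem~3.4]{GZ}.

\begin{prop}\label{p:reflect}
Let $(M,J)$ be a Fano manifold of dimension $n\geq 2$ with a K\"ahler form $\omega$. Let $\eta$ be a closed semipositive $(1,1)$-form with constant eigenvalues and one-dimensional kernel $D$. Then:
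\begin{enumerate}
\item the leaves of $D$ are the fibers of a $\PP^1$-fibration $\pi\colon M\to Y$, which is the contraction of an extremal ray, and
\item there is a diffeomorphism $\sigma$ of $M$ mapping each fiber to itself, such that $\sigma^*J$ equals $-J$ on $D$ and $J$ on $D^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
The class $[\eta]$ is nef. Since $M$ is Fano, the cone and contraction theorems~\cite{KM} give a morphism $\pi\colon M\to Y$ with connected fibers onto a normal projective variety, such that $[\eta]$ is the pullback of an ample real class. We have $\eta^n=0$ and $\int\eta^{n-1}\wedge\omega>0$, so $\dim Y=n-1$.

The form $\eta$ is semipositive and has integral zero on every irreducible curve contracted by $\pi$. Such a curve is therefore tangent to $D$, and is a compact leaf. Every point of $M$ lies on a contracted curve, any two points in a fiber are joined by a chain of them, and distinct leaves are disjoint. So the fibers of $\pi$ are, as sets, exactly the leaves. On the dense open set where $\pi$ is a submersion we have $D=\ker d\pi$. By continuity $D$ is holomorphic everywhere.

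The Bott connection is now a flat complex connection on the normal bundle of each leaf $L$. Hence $\deg TL=c_1(M)\cdot L>0$, and $L$ is $\PP^1$. By Reeb stability the leaf space is a complex manifold, and the projection to it is a $\PP^1$-fibration. This manifold maps bijectively to the normal variety $Y$, so it is $Y$. All contracted curves are homologous, which proves (1). Note that $\eta$ is the pullback of a K\"ahler form on $Y$.

For (2) we first show that the tensor $\mu$ of Subsection~\ref{ss:curves} vanishes. Let $V_1,\dots,V_{n-1}$ be the horizontal lifts of a unitary frame at a point of $Y$. Then $\tau=\sum|V_A|^2$ is the sum of the reciprocals of the non-zero eigenvalues of $\eta$, and is constant. With $|\mu|^2=\sum|\mu_{V_A}|^2$, formula~\eqref{e:curves} gives $\sum\gamma(V_A,\bar V_A)=-|\mu|^2$. Decomposing into vertical and horizontal parts, we obtain
\begin{align}
(n-1)\,\gamma\wedge\omega\wedge\eta^{n-2}&=\tau\,\gamma\wedge\eta^{n-1}-|\mu|^2\,\omega\wedge\eta^{n-1} \ , \label{e:int1}\\
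(n-1)\,\omega^2\wedge\eta^{n-2}&=2\tau\,\omega\wedge\eta^{n-1} \ . \label{e:int2}
\end{align}
In real cohomology we can write $[\omega]=\ell[\gamma]+\xi$, with $\ell>0$ and $\xi$ pulled back from $Y$. The class $[\gamma]^2$ is also a pullback, being a multiple of the Pontryagin class of the sphere bundle. Therefore $[\gamma]^2[\eta]^{n-2}$, $\xi^2[\eta]^{n-2}$ and $\xi[\eta]^{n-1}$ all vanish, and
$$
[\omega]^2[\eta]^{n-2}=2\ell\,[\gamma][\omega][\eta]^{n-2} \ , \qquad [\omega][\eta]^{n-1}=\ell\,[\gamma][\eta]^{n-1} \ .
$$
So~\eqref{e:int2} implies $(n-1)[\gamma][\omega][\eta]^{n-2}=\tau[\gamma][\eta]^{n-1}$. Integrating~\eqref{e:int1} now shows that $\mu=0$.

This means that parallel transport along $D^\perp$ is holomorphic on the fibers. It also preserves their area forms, since $\omega$ is closed. The holonomy group of a fiber therefore consists of holomorphic isometries, and so is conjugate in $PGL_2(\C)$ to a subgroup of $SO(3)$. Thus it commutes with an antiholomorphic involution of the fiber, namely the antipodal map of an invariant round metric. Transporting this involution to all fibers defines a diffeomorphism $\sigma$ of $M$. It is antiholomorphic on the fibers, preserves $D^\perp$, and covers the identity of $Y$. Since $d\pi$ is a complex linear isomorphism on $D^\perp$, this proves (2).
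\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fano}]
We saw in Subsection~\ref{ss:flag} that (2) implies (1). For the converse we may assume that $n\geq 2$. Let $\alpha$ have constant eigenvalues $\kappa_1<\dots<\kappa_n$ with respect to $\omega$, and choose numbers
$$
t_0<\kappa_1<t_1<\kappa_2<\dots<t_{n-1}<\kappa_n \ .
$$
Let $J_l$ be the almost complex structure equal to $-J$ on $D_1,\dots,D_l$ and to $J$ on the remaining eigenbundles. For $0\leq l\leq n-1$ the closed forms
$$
\omega_l=\alpha-t_l\omega \ , \qquad \eta_l=\alpha-\kappa_{l+1}\omega
$$
are of type $(1,1)$ for $J_l$. The first is positive. The second is semipositive with kernel $D_{l+1}$, and has constant eigenvalues with respect to the first. The $D_i$ are mutually orthogonal for $\omega_l$.

We claim that each $J_l$ is integrable, and that there are biholomorphisms $\varphi_l\colon(M,J_l)\to(M,J)$. Take $\varphi_0$ to be the identity. If $\varphi_l$ has been constructed, then $(M,J_l)$ is Fano, and Proposition~\ref{p:reflect} applies to $\omega_l$ and $\eta_l$. It gives a $\PP^1$-fibration $\pi_l\colon(M,J_l)\to Y_l$ with fibers tangent to $D_{l+1}$, and a diffeomorphism $\sigma_l$ preserving these fibers with $\sigma_l^*J_l=J_{l+1}$. We put $\varphi_{l+1}=\varphi_l\circ\sigma_l$, which proves the claim.

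The maps $f_l=\pi_l\circ\varphi_l^{-1}$, for $0\leq l\leq n-1$, are $\PP^1$-fibrations of the original manifold $(M,J)$, and are contractions of extremal rays. Call two points equivalent if they can be joined by a chain of fibers of these maps. In the composition
$$
\varphi_{l+1}=(\varphi_l\circ\sigma_l\circ\varphi_l^{-1})\circ\varphi_l
$$
the map in parentheses preserves each fiber of $f_l$. By induction, every $\varphi_l$ sends each point to an equivalent one. As $\varphi_l$ maps a leaf of $D_{l+1}$ to a fiber of $f_l$, that leaf is contained in one equivalence class. The $D_i$ span the tangent bundle, so the equivalence classes are open. Hence there is only one.

It follows that the fibers of the $f_l$ span $H_2(M;\Q)$, by the usual Bott--Samelson construction. Fix a point $Z_0$ of $M$. For a sequence $l_1,\dots,l_m$ put $Z_j=Z_{j-1}\times_{Y_{l_j}}M$, and map $Z_j$ to $M$ by the second projection. Then $Z_j\to Z_{j-1}$ is a $\PP^1$-fibration with a section, on which the map to $M$ is that of $Z_{j-1}$. So the image of $H_2(Z_m;\Q)$ is spanned by the fibers of $f_{l_1},\dots,f_{l_m}$. The images of the countably many $Z_m$ are closed subvarieties covering $M$. Thus one of them is all of $M$, and a surjective morphism of projective manifolds is surjective on rational homology.

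We can therefore select $b_2(M)$ of the $f_l$ whose extremal rays are linearly independent. Theorem~\ref{t:OSW} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:top}]
Suppose that $\omega$ is a K\"ahler metric with the stated property, and let $\alpha$ be a harmonic real $(1,1)$-form. For every $t$ the form $(\alpha-t\omega)^n$ is a constant multiple of $\omega^n$. So the eigenvalues of $\alpha$ are constant, and are the roots of the polynomial $([\alpha]-t[\omega])^n$ in $t$. Since $a\mapsto a^n$ has no repeated factor and $[\omega]^n\neq 0$, these roots are distinct for generic $[\alpha]$. Now apply Theorem~\ref{t:fano}. Conversely, the harmonic forms of a homogeneous metric on $G/B$ are invariant. Their top powers are then constant multiples of the volume form.
\end{proof}

To finish the proof of Theorem~\ref{t:main} we have to deal with the eigenvalue zero.

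\begin{lem}\label{l:zero}
Let $M$ be a compact K\"ahler manifold with constant non-negative Ricci eigenvalues. If zero is a simple eigenvalue, then the kernel $D$ of the Ricci tensor is parallel.
\end{lem}
\begin{proof}
By Lemma~\ref{l:hol}, applied to $\rho$, the foliation $D$ is holomorphic and has flat leaves. Locally it is given by a submersion $\pi$, and $\rho$ is the pullback of a K\"ahler form on the base. Let $\rho'$ be the Ricci form of that K\"ahler form. As $\omega^n$ is a constant multiple of $\omega\wedge\rho^{n-1}$, we have $\rho=\gamma+\pi^*\rho'$. So $\gamma$ is also a pullback.

The universal covering of a leaf is the flat plane $\C$. Along it, let $V$ be a horizontal $(1,0)$-field that is parallel for the Bott connection. It has constant length for $\rho$, so $|V|$ and $|\mu_V|$ are bounded. By the second formula in~\eqref{e:curves}, $\mu_V$ is antiholomorphic, and hence constant. By the first formula, the bounded function $|V|^2$ then has constant Laplacian on $\C$, and is constant too.

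Write $\omega=\omega'+\omega''$, with $\omega'$ supported on $D$ and $\omega''$ on $D^\perp$. We have shown that $\omega''$ is locally a pullback, and so the same holds for $d\omega''$. But $d\omega''=-d\omega'$ vanishes on triples of horizontal vectors, because $D^\perp$ is the kernel of $\omega'$. Therefore $\omega'$ is closed. Lemma~\ref{l:hol}, applied to $\omega'$, shows that $D^\perp$ is holomorphic. An orthogonal holomorphic splitting of the tangent bundle of a K\"ahler manifold is parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in the second case]
If zero is an eigenvalue, then by Lemma~\ref{l:zero} the universal covering is the product of $\C$ and of a K\"ahler manifold with constant simple positive Ricci eigenvalues. The latter is compact by Myers's theorem. So we may assume that all eigenvalues are positive.

Then $M$ is Fano, and Theorem~\ref{t:fano} shows that it is biholomorphic to $G/B$. The form $\rho$ is K\"ahler, and $\rho^n$ is a constant multiple of $\omega^n$, so $\rho$ is K\"ahler--Einstein. By the uniqueness of K\"ahler--Einstein metrics up to automorphisms~\cite{BM}, it is invariant under a compact connected group of automorphisms acting transitively. The form $\omega$ has constant trace with respect to $\rho$. It is therefore harmonic for $\rho$, and so is invariant under the same group.
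\end{proof}

This completes the proof of Theorem~\ref{t:main}. Corollary~\ref{c:four} follows, since in dimension at most four there are either at most three distinct eigenvalues, or four simple ones.

\section{Higher multiplicities}

Theorem~\ref{t:main} leaves open the case of four or more distinct eigenvalues that are not all simple. This first occurs in dimension five. We expect the conclusion of the theorem to hold there too, but neither of our arguments proves it.

In Section~\ref{s:three} we used that there is only one eigenbundle to which Lemma~\ref{l:hol} does not apply. With two such bundles the identities behind Lemma~\ref{l:orth} acquire further terms. In Section~\ref{s:simple} we used that the fibers are projective lines. For fibers of higher dimension we do not know that parallel transport is holomorphic. Even when it is, reversing the complex structure on the fibers can change the manifold, as in the passage from $\PP(E)$ to $\PP(E^*)$, and we do not know that the result is again Fano.

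\end{document}
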